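\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\fr}{\partial}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of bubbling solutions\\ for the Moser--Trudinger equation on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Figueroa and Musso on solutions with $k$ bubbles of
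$$\Delta_g u+\la\Big(ue^{u^2}-\frac1{|S|}\int_S ue^{u^2}dv_g\Big)=0,\qquad \int_S u\,dv_g=0,$$
on a compact Riemann surface, for small $\la>0$. We reduce the dual functional, under the constraint that each bubble has its center of mass at the origin when lifted to the sphere. The gradient of the reduced functional is then given exactly by the Lagrange multipliers. The proof needs no barriers, no estimates for derivatives with respect to the parameters, and no expansion of the reduced energy.
\end{abstract}

\section{Introduction}

Let $(S,g)$ be a compact, connected, orientable Riemann surface without boundary, with area $|S|$, distance $d$ and Laplace--Beltrami operator $\Delta_g$. Integrals over $S$ are taken with respect to the area element. For small $\la>0$ we consider the problem
\begin{equation}\label{mt}
\Delta_g u+\la\Big(ue^{u^2}-\frac1{|S|}\int_S ue^{u^2}\Big)=0\quad\text{in }S,\qquad \int_S u=0 .
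\end{equation}
It is the Euler--Lagrange equation, among functions of mean zero, of
$$J_\la(u)=\frac12\int_S|\nabla u|^2-\frac\la2\int_S e^{u^2}.$$
The nonlinearity has the critical growth allowed by the Moser--Trudinger inequality \cite{Mo,Fo}, and families of solutions may concentrate at points.

For the Dirichlet problem in a planar domain this behavior is well understood. The limiting profile was identified in \cite{AS}, and the quantization of the energy in \cite{Dr}. Del Pino, Musso and Ruf \cite{dPMR} constructed solutions with $k$ bubbles from critical points of a function of $k$ points and $k$ weights. Druet and Thizy \cite{DT} showed that, conversely, positive solutions with bounded Dirichlet energy can blow up only at such critical points. A reduction in $H^1_0$, based on a sharp analysis of radial solutions, was developed in \cite{MTV} for sign-changing solutions. Figueroa and Musso \cite{FM} carried the construction of \cite{dPMR} over to problem \eqref{mt}. Our purpose is to give a simpler proof of their general theorem.

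To state it, let $G$ be the Green's function and $H$ its regular part:
$$-\Delta_gG(\cdot,\xi)=\delta_\xi-\frac1{|S|},\qquad \int_SG(\cdot,\xi)=0,\qquad G(x,\xi)=-\frac1{2\pi}\log d(x,\xi)+H(x,\xi).$$
The regular part is defined in \cite{FM} through normalized isothermal charts, which gives the same values $H(\xi,\xi)$. For $k\ge1$, on
$$\PP=\{p=(\xi,m)\in S^k\times(0,\infty)^k:\ \xi_i\ne\xi_j\text{ for }i\ne j\}$$
define
\begin{equation}\label{psi}
\psi_k(\xi,m)=\sum_{j=1}^km_j^2\big[\log(16m_j^2)-2-4\pi H(\xi_j,\xi_j)\big]-4\pi\sum_{j=1}^k\sum_{i\ne j}m_im_jG(\xi_i,\xi_j).
\end{equation}
Let $\DD$ be an open set with compact closure in $\PP$. As in \cite{FM}, $\psi_k$ has a \emph{stable critical point situation} in $\DD$ if $\psi_k+\eta$ has a critical point in $\DD$ for every $\eta$ of sufficiently small norm in $C^1(\bar\DD)$.

\begin{theo}[{\cite[Theorem 1.1]{FM}}]\label{main}
Let $k\ge1$ and suppose that $\psi_k$ has a stable critical point situation in $\DD$. For every small $\la>0$ there are a solution $u_\la$ of \eqref{mt} and a point $(\xi^\la,m^\la)\in\DD$ with the following properties. As $\la\to0$,
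\begin{equation}\label{energy}
J_\la(u_\la)=2\pi k+O(\la).
\end{equation}
Every sequence $\la\to0$ has a subsequence along which $(\xi^\la,m^\la)$ converges to a critical point $(\xi^0,m^0)$ of $\psi_k$ and
\begin{equation}\label{profile}
u_\la=\sqrt\la\,\Big(8\pi\sum_{j=1}^km_j^\la\,G(\cdot,\xi_j^\la)+O(\la)\Big)
\end{equation}
uniformly on compact subsets of $S\setminus\{\xi_1^0,\dots,\xi_k^0\}$.
\end{theo}

The applications to the sphere and to flat tori in \cite{FM} rest on a finite-dimensional study of $\psi_2$, which we do not revisit.

The hypothesis of Theorem \ref{main} requires a reduced functional that is close to $\psi_k$ in $C^1$, and this accounts for much of the length of \cite{FM}. There one inverts the linearized operator using barriers, estimates the derivatives of the correction with respect to $\xi$ and $m$, and expands the energy and its derivatives separately. The bubbles have exponentially small size, so the bound on the $\xi$-derivative is exponentially large.

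We keep essentially the same approximate solution, but we impose the constraints on the density $\rho=-\Delta_gv+\text{const}$, where $v=u/\sqrt\la$, and we reduce the dual functional. This has three consequences.
\begin{itemize}
\item The gradient of the reduced functional is given by the exact identity \eqref{exact}, in which only explicit functions are differentiated.
\item The $m$-derivative is read off from a solvability condition on $\mathbb S^2$. The same blow-up argument, with an elementary bound on the logarithmic kernel, gives the linear theory.
\item The $\xi$-derivative follows from the symmetry of $G$, using only the concentration of $\rho$ to point masses.
\end{itemize}

Several ingredients are borrowed. The ansatz and the choice of scales come from \cite{dPMR,FM}. The proof of a weighted linear estimate by contradiction follows \cite{dPKM}, and the nondegeneracy of the bubble goes back to \cite{BP}. Dual functionals of this type are classical \cite{To}, and were used for concentrated vortices in \cite{Tu}. The center of mass constraint is that of Aubin \cite{Au}. Trading the $\xi$-derivative for a spatial derivative is an idea of \cite{EMP}, also used in \cite{FM}. The symmetrization of the kernel is known for the Euler equations \cite{Sc}, and was applied to Liouville equations by Ohtsuka and Suzuki, see \cite{Oh}. Our contribution is to combine these devices so that the estimates listed above become unnecessary. No result of the cited papers is used in the proof.

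Section \ref{approx} introduces the approximate solution. Section \ref{variat} states the steps of the reduction and deduces Theorem \ref{main}. Section \ref{grad} finds the limit of the reduced gradient. Appendices \ref{appA}, \ref{appB} and \ref{appC} prove the remaining statements of Section \ref{variat}.

\section{Approximation of the solution}\label{approx}

We use the following standard facts. The function $G$ is symmetric and smooth off the diagonal. The function $H$ is continuous on $S\times S$ and $C^1$ near the diagonal. (In isothermal coordinates, where $g=e^\varphi|dy|^2$, the function $G+\frac1{2\pi}\log|y-y'|$ is smooth, and $d^2$ is smooth and equals $e^{\varphi((y+y')/2)}|y-y'|^2+O(|y-y'|^4)$.) The operator
$$\GG h(x)=\int_SG(x,x')h(x')\,dv_g(x')$$
is bounded from $C(S)$ to $C^1(S)$, hence compact on $C(S)$. The function $\GG h$ has mean zero, and $-\Delta_g\GG h=h-|S|^{-1}\int_Sh$. With $u=\sqrt\la\,v$, problem \eqref{mt} therefore becomes
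\begin{equation}\label{mtv}
v=\GG f(v),\qquad f(v)=\la ve^{\la v^2}.
\end{equation}
Continuous solutions of \eqref{mtv} are smooth by elliptic regularity.

Fix a compact set $\QQ\subset\PP$. From now on $\la$ is small, and all constants and error terms are uniform in $p=(\xi,m)\in\QQ$. Take $r_0>0$ with $4r_0$ smaller than the injectivity radius and than all the distances $d(\xi_i,\xi_j)$, $i\ne j$. Let $\chi$ be a smooth cut-off equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Put $d_j=d(\cdot,\xi_j)$ and $\chi_j=\chi(d_j)$, and let $y_j$ be geodesic normal coordinates at $\xi_j$. The orthonormal frames defining $y_j$ are taken from a fixed finite family of smooth local frames.

Define $\ka_j=\la m_j^2$ and
\begin{equation}\label{eps}
\beta_j=2\log(16m_j^2)-8\pi H(\xi_j,\xi_j)-8\pi\sum_{i\ne j}\frac{m_i}{m_j}G(\xi_i,\xi_j),\qquad
\e_j=4m_j\exp\Big(-\frac{\beta_j}2-\frac1{8\ka_j}\Big).
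\end{equation}
Every positive power of $\e_j$ is $O(\la^2)$. Differentiating \eqref{psi} gives
\begin{equation}\label{dmpsi}
\fr_{m_j}\psi_k=m_j(\beta_j-2).
\end{equation}
Let $w(z)=-2\log(1+|z|^2)$ for $z\in\R^2$, and set
$$z_j=\frac{y_j}{\e_j},\qquad w_j=-2\log\Big(1+\frac{d_j^2}{\e_j^2}\Big),\qquad K_j=8\e_j^{-2}e^{w_j},\qquad D_j=\{d_j\le\sqrt{\e_j}\}.$$
Then $\int_{D_j}K_j=8\pi+O(\e_j)$ and $\int_{S\setminus D_j}K_j=O(\e_j)$. The approximate solution is $V$, where
$$K=\sum_{j=1}^kK_j,\qquad \rho_0=\sum_{j=1}^km_jK_j,\qquad V=\GG\rho_0 .$$

\begin{lem}\label{lemV}
Uniformly on $S$,
\begin{equation}\label{Vglobal}
V=\sum_{j=1}^km_j\big[8\pi H(\cdot,\xi_j)-2\log(\e_j^2+d_j^2)\big]+O(\la^2).
\end{equation}
In particular $|V|\le C/\la$, and
\begin{equation}\label{Vinner}
V=m_j\Big(\frac1{2\ka_j}+\beta_j+w_j\Big)+O(\la^2)\qquad\text{in }D_j .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell_j=2\chi_j\log(1+\e_j^2/d_j^2)$. On functions of $r=d_j<2r_0$ we have $\Delta_g=\fr_r^2+(r^{-1}+O(r))\fr_r$. Since $r|\fr_r\ell_j|\le C\e_j^2/(\e_j^2+r^2)\le C\e_j/r$, the Euclidean computation gives
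$$\Delta_g\ell_j=K_j-8\pi\delta_{\xi_j}+O(\e_j/d_j)\qquad\text{in }S.$$
Apply $\GG$, noting that $\int_S|G(x,\cdot)|/d_j\le C$ and $\int_S\ell_j=O(\e_j)$. We get $\GG K_j=8\pi G(\cdot,\xi_j)-\ell_j+O(\e_j)$, which yields \eqref{Vglobal}. In $D_j$ we may replace $H(\cdot,\xi_j)$ and $G(\cdot,\xi_i)$, $i\ne j$, by their values at $\xi_j$, with an error $O(\sqrt{\e_j})$. Then \eqref{Vinner} follows from $-4\log\e_j=\frac1{2\ka_j}+2\beta_j-2\log(16m_j^2)$.
\end{proof}

We measure errors in the norm $\|h\|_*=\sup_S|h|/\om$, where
$$\om=\sum_{j=0}^k\om_j,\qquad \om_0=\sum_{j=1}^k(\e_j+d_j)^{-3/2},\qquad \om_j=\e_j^{-2}e^{5w_j/8}\quad(j\ge1).$$
Note that $\om\ge C^{-1}$, $\int_S\om\le C$ and $K_j=8e^{3w_j/8}\om_j\le8\om_j$. Moreover $\e_j^2\om$ is bounded wherever $z_j$ is bounded.

\begin{lem}\label{lemR}
Let $R=f(V)-\rho_0$. For $\phi\in C(S)$ with $\|\phi\|_\infty\le1$,
\begin{equation}\label{errors}
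\|R\|_*\le C\la,\qquad \|f'(V+\phi)-K\|_*\le C(\la+\|\phi\|_\infty),\qquad \|e^{\la(V+\phi)^2}\|_*\le C .
\end{equation}
Moreover, for bounded $z_j$,
\begin{equation}\label{Rlocal}
\e_j^2R=8\la\,(e^wa_j)(z_j)+O(\la^2),\qquad a_j=m_j^3\big[(w+\beta_j)^2+2(w+\beta_j)\big].
\end{equation}
\end{lem}

\begin{proof}
Let $v=V+\phi$. In $D_j$, \eqref{Vinner} gives $v=m_j(\frac1{2\ka_j}+q)$ with $q=w_j+\beta_j+\theta$ and $\theta=\phi/m_j+O(\la^2)$. Thus $\la v^2=\frac1{4\ka_j}+q+\ka_jq^2$, and \eqref{eps} gives the identities
\begin{gather*}
e^{\la v^2}=2m_j^2K_je^\theta e^{\ka_jq^2},\qquad f(v)=m_jK_je^\theta\,(1+2\ka_jq)e^{\ka_jq^2},\\
f'(v)=K_je^\theta\,\big[(1+2\ka_jq)^2+2\ka_j\big]e^{\ka_jq^2}.
\end{gather*}
In $D_j$ we have $|w_j|\le\frac1{4\ka_j}+C$, hence $\ka_jq^2\le\frac14|w_j|+C$. So in $f(v)$ and $f'(v)$ the factor following $e^\theta$ equals
$$1+O\big(\la(1+w_j^2)e^{|w_j|/4}\big)=1+O\big(\la e^{3|w_j|/8}\big).$$
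Since $K_je^{3|w_j|/8}=8\om_j$, and $K_i=O(\e_i^2)$ for $i\ne j$, the bounds \eqref{errors} hold in $D_j$. Taking $\phi=0$ and expanding $f(v)$ to first order in $\ka_j$ gives \eqref{Rlocal}.

At a point outside all the discs $D_i$, let $\xi_j$ be the nearest center and let $t=\max\{0,-\log d_j\}$. Then $t\le\frac1{16\ka_j}+C$, and $|v|\le4m_jt+C$ by \eqref{Vglobal}. Therefore $\la v^2\le t+C$. It follows that $e^{\la v^2}\le C\om_0$ and
$$|f(v)|+|f'(v)|\le C\la(1+t)e^t\le C\la\om_0 .$$
Also $K_i\le8\e_i^2d_i^{-4}\le8\e_i^{3/4}d_i^{-3/2}\le C\la\om_0$ for every $i$. So \eqref{errors} holds there as well.
\end{proof}

\section{Variational reduction and proof of the main result}\label{variat}

The inverse stereographic projection
$$\Pi(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2}\in\mathbb S^2\subset\R^3$$
pulls the round metric back to $4e^w|dz|^2$. Its three components span the kernel of $\Delta_{\mathbb S^2}+2$. We write $\av F=\frac1\pi\int_{\R^2}Fe^wdz$ for the mean over the sphere, so that $\av\Pi=0$ and $\av{\Pi_i\Pi_l}=\frac13\delta_{il}$. In normal coordinates $\chi_j\,dv_g=(1+O(|y_j|))\,dy_j$. Hence, for bounded $F$,
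\begin{equation}\label{mean}
\int_S\rho_0\,\chi_jF(z_j)=8\pi m_j\av F+O(\la\|F\|_\infty).
\end{equation}

Let $Z_j=\chi_j\Pi(z_j):S\to\R^3$. For given $p\in\QQ$ we look for $v\in C(S)$ and multipliers $c=(c_1,\dots,c_k)\in(\R^3)^k$ such that
\begin{equation}\label{constrained}
v=\GG f(v)+\sum_{j=1}^kc_j\cdot Z_j,\qquad \int_Sf(v)Z_j=0\quad(j=1,\dots,k).
\end{equation}
The constraints are the center of mass conditions. For $v=V+\phi$, system \eqref{constrained} reads
\begin{equation}\label{linear}
\phi=\GG(K\phi+h)+\sum_{j=1}^kc_j\cdot Z_j,\qquad \int_S(K\phi+h)Z_j=b_j\quad(j=1,\dots,k),
\end{equation}
with
\begin{equation}\label{data}
h=R+N(\phi),\qquad N(\phi)=f(V+\phi)-f(V)-K\phi,\qquad b_j=-\int_S\rho_0Z_j .
\end{equation}
Here $b_j=O(\la)$ by \eqref{mean}. In Appendix \ref{appA} we study \eqref{linear} for arbitrary data.

\begin{prop}\label{plin}
{\rm(i)} For small $\la$, $p\in\QQ$, $h\in C(S)$ and $b\in(\R^3)^k$, problem \eqref{linear} has a unique solution $(\phi,c)\in C(S)\times(\R^3)^k$, and
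\begin{equation}\label{apriori}
\|\phi\|_\infty+|c|\le C(\|h\|_*+|b|).
\end{equation}
{\rm(ii)} Consider a sequence of solutions of \eqref{linear} with $\la\to0$, $p\in\QQ$ and $\|\phi\|_\infty+|c|+\|h\|_*$ bounded. Suppose that $\e_j^2h$, as a function of $z_j$, converges locally uniformly to $8e^wa$, where $\av{a^2}<\infty$. Then $c_j\to-3\av{a\Pi}$.
\end{prop}

The nonlinear problem is then solved by contraction in Appendix \ref{appB}.

\begin{prop}\label{pnl}
For small $\la$ and $p\in\QQ$, problem \eqref{constrained} has a solution $(v,c)$, $v=V+\phi$, such that, with $\rho=f(v)$,
\begin{equation}\label{bounds}
\|\phi\|_\infty+|c|+\|\rho-\rho_0\|_*\le C\la,\qquad \|N(\phi)\|_*\le C\la^2 .
\end{equation}
The function $v$ does not depend on the choice of frames, and $p\mapsto v\in C(S)$ is of class $C^1$ in the interior of $\QQ$.
\end{prop}

The reduced functional is the value of the dual functional at this solution:
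$$\FF_\la(p)=\int_S\Big(\rho v-\frac12e^{\la v^2}\Big)-\frac12\int_S\rho\,\GG\rho .$$
Let $\fr$ be any derivative with respect to $p$. We have $\fr(\frac12e^{\la v^2})=\rho\,\fr v$, the operator $\GG$ is symmetric, and $\int_S\rho Z_j=0$ for all $p$. Therefore
\begin{equation}\label{exact}
\fr\FF_\la=\int_S(v-\GG\rho)\,\fr\rho=\sum_{j=1}^kc_j\cdot\int_SZ_j\,\fr\rho=-\sum_{j=1}^kc_j\cdot\int_S\rho\,\fr Z_j .
\end{equation}
No derivative of $v$ remains. We write $\fr_{(\xi_j)_l}$, $l=1,2$, for the derivative in $\xi_j$ along the $l$-th vector of the frame, and $c_j=(c_{j1},c_{j2},c_{j3})$. Differentiating $Z_j$ gives the next lemma, see Appendix \ref{appC}.

\begin{lem}\label{lcrit}
In the interior of $\QQ$,
\begin{align}
\fr_{m_j}\FF_\la&=-\frac{4\pi}{3\la m_j^2}\,c_{j3}+O(|c|),\label{dm}\\
\fr_{(\xi_j)_l}\FF_\la&=\frac1{\e_j}\,c_j\cdot\int_S\rho\,\chi_j\,(\fr_l\Pi)(z_j)+O(|c|).\label{dxi}
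\end{align}
If $\la$ is small and $\nabla\FF_\la(p)=0$, then $c=0$, so that $v$ solves \eqref{mtv}.
\end{lem}

The last ingredient is proved in Section \ref{grad}.

\begin{prop}\label{pgrad}
As $\la\to0$, $\nabla\FF_\la\to8\pi\nabla\psi_k$ uniformly in the interior of $\QQ$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The manifold $\PP$ is connected, because $S$ is a connected surface. Cover $\bar\DD$ by finitely many coordinate balls and join their centers to a point $p_*\in\PP$. This gives a compact set $\QQ\subset\PP$ such that each point of $\bar\DD$ is joined to $p_*$ by a path of bounded length in the interior of $\QQ$. Integrating along these paths, Proposition \ref{pgrad} shows that
$$\eta_\la=\frac{\FF_\la-\FF_\la(p_*)}{8\pi}-\big(\psi_k-\psi_k(p_*)\big)\longrightarrow0\qquad\text{in }C^1(\bar\DD).$$
By hypothesis $\psi_k+\eta_\la$, and hence $\FF_\la$, has a critical point $p_\la=(\xi^\la,m^\la)\in\DD$ for all small $\la$. By Lemma \ref{lcrit}, the corresponding function $u_\la=\sqrt\la\,v$ solves \eqref{mt}. Since $\nabla\psi_k(p_\la)=-\nabla\eta_\la(p_\la)\to0$, every limit point of $p_\la$ is critical for $\psi_k$. By \eqref{Vglobal} and \eqref{bounds},
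$$v=\sum_{j=1}^km_j^\la\Big[8\pi G(\cdot,\xi_j^\la)-2\log\Big(1+\frac{\e_j^2}{d_j^2}\Big)\Big]+O(\la)$$
uniformly on all of $S$. This implies \eqref{profile}.

For the energy, $|v|\le C/\la$ and \eqref{bounds} give
$$\int_S|\nabla v|^2=\int_S\rho v=\sum_{j=1}^km_j\int_{D_j}K_jv+O(1)=\frac{4\pi k}\la+O(1).$$
In the last step we used $v=\frac1{2\la m_j}+O(1+|w_j|)$ in $D_j$ and $\int_SK_j|w_j|\le C$. Also $\int_Se^{\la v^2}\le C$ by \eqref{errors}. As $J_\la(u_\la)=\frac\la2\int_S|\nabla v|^2-\frac\la2\int_Se^{\la v^2}$, we obtain \eqref{energy}.
\end{proof}

\section{Proof of Proposition \ref{pgrad}}\label{grad}

\noindent\emph{Derivatives in $m$.} Take any sequence $\la\to0$ along which $p$ converges in $\QQ$. The pair $(\phi/\la,c/\la)$ solves \eqref{linear} with the data \eqref{data} divided by $\la$. By \eqref{errors}, \eqref{Rlocal} and \eqref{bounds}, Proposition \ref{plin}(ii) applies, with $a$ the limit of $a_j$. Since $\QQ$ is compact, it follows that
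$$c_{j3}/\la=-3\av{a_j\Pi_3}+o(1)$$
uniformly in $p$. The variable $s=(1+|z|^2)^{-1}$ is uniformly distributed in $(0,1)$ under $\av\cdot$, and $w=2\log s$, $\Pi_3=2s-1$. Hence
$$\av{a_j\Pi_3}=4m_j^3\int_0^1(2s-1)\big[\log^2s+(\beta_j+1)\log s\big]ds=4m_j^3\Big[-\frac32+\frac{\beta_j+1}2\Big]=2m_j^3(\beta_j-2).$$
By \eqref{dm} and \eqref{dmpsi},
$$\fr_{m_j}\FF_\la=8\pi m_j(\beta_j-2)+o(1)=8\pi\,\fr_{m_j}\psi_k+o(1).$$

\medskip\noindent\emph{Derivatives in $\xi$.} Fix $j$ and $l$. Let $X=\nabla^\perp(\chi_jL(y_j))$, where $\perp$ is the rotation by a right angle and the linear function $L$ is chosen so that $X(\xi_j)$ is the $l$-th vector of the frame. The field $X$ is divergence free, and it vanishes on the supports of $Z_i$, $i\ne j$. Also $\nabla X(\xi_j)=0$, because normal coordinates have zero Hessian at their center.

Since $|z||\nabla\Pi(z)|$ is bounded, $X\cdot\nabla Z_j=\e_j^{-1}\chi_j(\fr_l\Pi)(z_j)+O(1)$. Thus \eqref{dxi} and \eqref{bounds} give
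$$\fr_{(\xi_j)_l}\FF_\la=c_j\cdot\int_S\rho\,X\cdot\nabla Z_j+O(\la)=\int_S\rho\,X\cdot\nabla(v-\GG\rho)+O(\la).$$
Now $v\in C^1(S)$ and $\int_S\rho\,X\cdot\nabla v=\frac12\int_SX\cdot\nabla e^{\la v^2}=0$. By the symmetry of $G$,
\begin{equation}\label{sym}
\fr_{(\xi_j)_l}\FF_\la=-\frac12\iint_{S\times S}\Gamma(x,x')\rho(x)\rho(x')+O(\la),\qquad \Gamma=\mathbf XG,
\end{equation}
where $\mathbf X=X(x)\cdot\nabla_x+X(x')\cdot\nabla_{x'}$.

For nearby points joined by the minimizing geodesic $\gamma$, the first variation formula gives $\mathbf Xd=\int_\gamma\dot\gamma\cdot\nabla_{\dot\gamma}X$, so $|\mathbf X\log d|\le\sup_\gamma|\nabla X|$. This is bounded, and it tends to $0$ when $x$ and $x'$ approach the same center $\xi_i$. As $H$ is $C^1$ near the diagonal, $\Gamma$ is bounded. It is also continuous at each point $(\xi_i,\xi_n)$, uniformly in $p$, if we set $\Gamma(\xi_i,\xi_i)=\mathbf XH(\xi_i,\xi_i)$. Moreover
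$$\sum_{i,n=1}^km_im_n\Gamma(\xi_i,\xi_n)=\fr_{(\xi_j)_l}\Big[\sum_im_i^2H(\xi_i,\xi_i)+\sum_n\sum_{i\ne n}m_im_nG(\xi_i,\xi_n)\Big]=-\frac1{4\pi}\fr_{(\xi_j)_l}\psi_k .$$
Finally $\|\rho-\rho_0\|_{L^1}=O(\la)$, and up to $o(1)$ the positive function $\rho_0$ has mass $8\pi m_i$ in each shrinking disc $D_i$ and no mass elsewhere. So \eqref{sym} becomes
$$\fr_{(\xi_j)_l}\FF_\la=-32\pi^2\sum_{i,n=1}^km_im_n\Gamma(\xi_i,\xi_n)+o(1)=8\pi\,\fr_{(\xi_j)_l}\psi_k+o(1).$$
This proves Proposition \ref{pgrad}.\qed

\begin{appendices}

\section{The linear theory}\label{appA}

The following bound takes the place of barriers and the maximum principle.

\begin{lem}\label{lpot}
For $h\in C(S)$ we have $\|\GG h\|_\infty\le C\big(\|h\|_*+\max_j|\GG h(\xi_j)|\big)$.
\end{lem}

\begin{proof}
Write $h=\sum_{j=0}^kh_j$ with $h_j=h\om_j/\om$, so that $|h_j|\le\|h\|_*\om_j$. Since $\om_0$ is bounded in $L^{5/4}$, we have $|\GG h_0|\le C\|h\|_*$. For $j\ge1$ and $x\in S$ put $r=\e_j+d_j(x)$. We claim that
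$$\int_S\Big|\log\frac{d(x,x')}r\Big|\,\om_j(x')\,dv_g(x')\le C.$$
Where $d(x,x')<r/2$, we have $\om_j(x')\le2(\e_j+d_j(x'))^{-2}\le8r^{-2}$, and the integral of the logarithm over this ball is $O(r^2)$. Elsewhere $\frac12\le d(x,x')/r\le1+d_j(x')/\e_j$, and $\int_S\log(2+d_j/\e_j)\,\om_j\le C$. This proves the claim.

With $\sigma_j=-\frac1{2\pi}\int_Sh_j=O(\|h\|_*)$, it follows that
$$\GG h=\sum_{j=1}^k\sigma_j\log(\e_j+d_j)+O(\|h\|_*).$$
Evaluating at $\xi_j$ gives $|\sigma_j\log\e_j|\le|\GG h(\xi_j)|+C\|h\|_*$. Since $|\log(\e_j+d_j)|\le|\log\e_j|$ on $S$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{plin}]
We begin with (ii). In the coordinates $z_j$ the metric $\e_j^{-2}g$ converges smoothly to the Euclidean one. On bounded sets, $\phi-c_j\cdot\Pi=\GG(K\phi+h)$ is bounded, and so is its Laplacian in this metric. By interior elliptic estimates, along a subsequence $c_j\to\bar c$ and $\phi-c_j\cdot\Pi\to\Psi$ locally uniformly, where $\Psi$ is bounded on $\R^2$. The mean value of $K\phi+h$ is bounded, so it disappears after multiplication by $\e_j^2$. Thus $-\Delta\Psi=8e^w(\Psi+\bar c\cdot\Pi+a)$, that is,
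\begin{equation}\label{sphere}
-\Delta_{\mathbb S^2}\Psi-2\Psi=2(\bar c\cdot\Pi+a)
\end{equation}
on the sphere minus a point. As $\Psi$ is bounded and $a\in L^2(\mathbb S^2)$, the singularity is removable. Testing \eqref{sphere} with $\Pi$ gives $\bar c=-3\av{a\Pi}$. The limit does not depend on the subsequence, so (ii) is proved.

Suppose now that \eqref{apriori} fails. Then there is a sequence of solutions with $\la\to0$, $\|\phi\|_\infty+|c|=1$ and $\|h\|_*+|b|\to0$. The argument above applies for each $j$, with $a=0$. Hence $c\to0$, and by \eqref{sphere} each $\Psi$ is a linear combination of the components of $\Pi$. By dominated convergence the constraints in \eqref{linear} give $\av{\Psi\Pi}=0$, so $\Psi=0$.

Thus $\phi\to0$ locally uniformly in each variable $z_j$. Since $K_j=8e^{3w_j/8}\om_j$ and $e^{3w/8}$ vanishes at infinity, $\|K\phi+h\|_*\to0$. Moreover
$$\GG(K\phi+h)(\xi_j)=\phi(\xi_j)-c_{j3}\to0 .$$
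Lemma \ref{lpot} gives $\|\GG(K\phi+h)\|_\infty\to0$. Hence $\|\phi\|_\infty+|c|\to0$, a contradiction.

Finally, the operator $(\phi,c)\mapsto\big(\phi-\GG(K\phi)-\sum_jc_j\cdot Z_j,\ (\int_SK\phi Z_j)_j\big)$ is a compact perturbation of the identity on $C(S)\times(\R^3)^k$. It is injective by \eqref{apriori}, and therefore invertible.
\end{proof}

\section{The nonlinear problem}\label{appB}

\begin{proof}[\bf Proof of Proposition \ref{pnl}]
We have $N(0)=0$. By \eqref{errors}, for $\|\phi_1\|_\infty,\|\phi_2\|_\infty\le\tau\le1$,
\begin{equation}\label{lip}
\|N(\phi_1)-N(\phi_2)\|_*\le C(\la+\tau)\|\phi_1-\phi_2\|_\infty .
\end{equation}
Let $\mathcal A(\phi)$ be the first component of the solution of the linear problem \eqref{linear} with the data \eqref{data}. By \eqref{apriori}, $\|\mathcal A(0)\|_\infty\le C\la$, and for a small fixed $\tau$ the map $\mathcal A$ is $\frac12$-Lipschitz on the ball $\|\phi\|_\infty\le\tau$. For small $\la$ it has a unique fixed point in this ball, and $\|\phi\|_\infty\le2C\la$. The other bounds in \eqref{bounds} follow from \eqref{lip}, \eqref{apriori} and $\rho-\rho_0=R+K\phi+N(\phi)$. A change of frame multiplies $Z_j$ and $c_j$ by the same orthogonal matrix, so by uniqueness it does not change $v$.

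Now fix $\la$. Near an interior point of $\QQ$, the map
$$(p,v,c)\longmapsto\Big(v-\GG f(v)-\sum_jc_j\cdot Z_j,\ \Big(\int_Sf(v)Z_j\Big)_j\Big)\in C(S)\times(\R^3)^k$$
is of class $C^1$. Its differential in $(v,c)$ at our solution is a compact perturbation of the identity. An element $(\zeta,c')$ of the kernel solves \eqref{linear} with $h=(f'(v)-K)\zeta$ and $b=0$. By \eqref{errors} and \eqref{apriori}, $\|\zeta\|_\infty+|c'|\le C\la\|\zeta\|_\infty$, so the kernel is trivial. The implicit function theorem gives a local $C^1$ branch of solutions of \eqref{constrained}. Since $V$ is continuous in $p$, this branch satisfies $\|v-V\|_\infty<\tau$ nearby. By uniqueness it is the solution found above.
\end{proof}

\section{Proof of Lemma \ref{lcrit}}\label{appC}

By \eqref{eps}, $\log\e_j+\frac1{8\la m_j^2}$ is a $C^1$ function of $p$ independent of $\la$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis vectors. The coordinates $y_j$ are smooth in $(x,\xi_j)$ and vanish at $x=\xi_j$, so $\fr_{(\xi_j)_l}y_j=-\mathbf e_l+O(d_j)$. Since $|z||\nabla\Pi(z)|$ is bounded, we have uniformly on $S$
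$$\fr_{m_j}Z_i=-\frac{\delta_{ij}}{4\la m_j^3}\,\chi_j\,(z\cdot\nabla\Pi)(z_j)+O(1),\qquad
\fr_{(\xi_j)_l}Z_i=-\frac{\delta_{ij}}{\e_j}\,\chi_j\,(\fr_l\Pi)(z_j)+O(1).$$
Inserting the second formula in \eqref{exact} gives \eqref{dxi}, because $\int_S|\rho|\le C$.

Next, $-z\cdot\nabla\Pi=\mathbf e_3-\Pi_3\Pi$ and $\fr_lw=-2\Pi_l$. Hence, integrating by parts for the second identity,
$$\av{-z\cdot\nabla\Pi}=\tfrac23\mathbf e_3,\qquad \av{\fr_l\Pi}=2\av{\Pi_l\Pi}=\tfrac23\mathbf e_l .$$
By \eqref{bounds}, formula \eqref{mean} also holds with $\rho$ in place of $\rho_0$. Together with \eqref{exact}, this gives \eqref{dm}. It also turns \eqref{dxi} into
$$\e_j\,\fr_{(\xi_j)_l}\FF_\la=\frac{16\pi}3m_jc_{jl}+O(\la|c|),\qquad l=1,2.$$
If $\nabla\FF_\la(p)=0$, this formula and \eqref{dm} give $|c|\le C\la|c|$. So $c=0$ for small $\la$.\qed

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AS} Adimurthi, M. Struwe, Global compactness properties of semilinear elliptic equations with critical exponential growth, \emph{J. Funct. Anal.} 175 (2000), 125--167.

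\bibitem{Au} T. Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire, \emph{J. Funct. Anal.} 32 (1979), 148--174.

\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, \emph{Calc. Var. Partial Differential Equations} 6 (1998), 1--38.

\bibitem{dPKM} M. del Pino, M. Kowalczyk, M. Musso, Singular limits in Liouville-type equations, \emph{Calc. Var. Partial Differential Equations} 24 (2005), 47--81.

\bibitem{dPMR} M. del Pino, M. Musso, B. Ruf, New solutions for Trudinger--Moser critical equations in $\R^2$, \emph{J. Funct. Anal.} 258 (2010), 421--457.

\bibitem{Dr} O. Druet, Multibumps analysis in dimension 2: quantification of blow-up levels, \emph{Duke Math. J.} 132 (2006), 217--269.

\bibitem{DT} O. Druet, P.-D. Thizy, Multi-bumps analysis for Trudinger--Moser nonlinearities I: quantification and location of concentration points, arXiv:1710.08811.

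\bibitem{EMP} P. Esposito, M. Musso, A. Pistoia, Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent, \emph{J. Differential Equations} 227 (2006), 29--68.

\bibitem{FM} P. Figueroa, M. Musso, Bubbling solutions for Moser--Trudinger type equations on compact Riemann surfaces, arXiv:1709.01106.

\bibitem{Fo} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, \emph{Comment. Math. Helv.} 68 (1993), 415--454.

\bibitem{MTV} L. Martinazzi, P.-D. Thizy, J. V\'etois, Sign-changing blow-up for the Moser--Trudinger equation, arXiv:2104.04959.

\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} 20 (1971), 1077--1092.

\bibitem{Oh} H. Ohtsuka, Exponential nonlinearity and the method of symmetrization (report on joint work with T. Suzuki), \emph{RIMS K\^oky\^uroku} 1307.

\bibitem{Sc} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

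\bibitem{To} J. F. Toland, Duality in nonconvex optimization, \emph{J. Math. Anal. Appl.} 66 (1978), 399--415.

\bibitem{Tu} B. Turkington, On steady vortex flow in two dimensions I, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030.

\end{thebibliography}

\end{document}
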